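\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{\mathbf C}
\newcommand\g{\mathfrak g}
\newcommand\kk{\mathfrak k}
\newcommand\q{\mathfrak q}
\newcommand\HH{\mathcal H}
\newcommand\PP{\mathcal P}
\newcommand\OO{\mathcal O}
\newcommand\TT{\mathcal T}

\subjclass[2020]{47B20, 47B32, 47A13, 22E46, 32M15}
\keywords{Subnormal tuple, homogeneous operator, Cowen--Douglas class, homogeneous vector bundle, boundary orbit, Casimir operator}

\begin{document}
\title{Subnormal Homogeneous Operator Tuples on Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

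\begin{abstract}
We determine all subnormal homogeneous tuples in the Cowen--Douglas class of an irreducible bounded symmetric domain, for eigenbundles of every finite rank. The criterion consists of a condition on lowest weights and an explicit matrix inequality.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $D=G/K$ be an irreducible bounded symmetric domain of rank $r$, genus $p$ and root multiplicity $a$. For line bundles, the question of which homogeneous operator tuples on $D$ are subnormal was answered by B.~Bagchi and G.~Misra \cite{BM} for matrix balls, and by J.~Arazy and G.~Zhang \cite{AZ} in general. The tuple with reproducing kernel $\Delta_{z,w}^{-\nu}$ is subnormal exactly when $\nu>p-1$ or $\nu$ is one of the numbers
\begin{equation}\label{nu}
\nu_j:=p-1-\tfrac a2(j-1),\qquad 1\le j\le r.
\end{equation}
Recent work of S.~Kumar and M.~K.~Mal \cite{KuM} weakens the symmetry from $G$ to $K$, again for line bundles. Homogeneous tuples of higher rank were constructed and described in \cite{KM1,MU,KM2}. Subnormal examples on irreducible bundles come from the holomorphic discrete series \cite{HC}, and from the Hardy type spaces of T.~Inoue \cite{I}, which extend those of \cite{RV}. To our knowledge, the subnormality problem for bundles of arbitrary rank has remained open. We solve it here.

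Our approach is taken from G.~Misra and H.~Upmeier \cite{MU}. They realize a non-split bundle by a cocycle with values in a parabolic group, and decompose the resulting `big' Hilbert space into irreducible `little' ones. A triangular matrix then converts the weights of the little spaces into the reproducing kernel at the origin. We extend the cocycle to the boundary and find a second triangular matrix, which converts the density of a measure into those weights. This matrix can be inverted in closed form.

We obtain (i) a proof that a subnormal homogeneous tuple is a direct sum of pieces, each living on one of the $r+1$ orbits of $G$ in $\overline D$, (ii) the list of all bundles which occur for a given orbit, showing in particular that there are no irreducible ones beyond those of Harish-Chandra and Inoue, and (iii) for each of these bundles, a matrix inequality which is necessary and sufficient for subnormality. The results are collected in Theorem \ref{main}.

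\section{Review of homogeneous and subnormal tuples}

We use the Jordan theoretic notation of \cite{L,MU}. Thus $D$ is the unit ball of an irreducible hermitian Jordan triple $Z$, with operators $u\Box v^*$, $Q_z$, $B_{z,w}$ and quasi-determinant $\Delta_{z,w}$. The genus is $p=2+a(r-1)+b$. The inner product $(u|v)$ is linear in $u$ and gives minimal tripotents length one. All other hermitian forms are conjugate-linear in the first variable, and $\beta(v)$ stands for $\beta(v,v)$.

Let $G$ be the universal cover of the identity component of $\operatorname{Aut}D$, and let $K$ be the stabilizer of $0$. Integrals over $K$ and $G$ are taken modulo the centre of $G$. The Lie algebra $\g$ is spanned by $\kk$ and the vector fields
$$X_v(z)=v-Y_v(z),\qquad Y_v(z):=Q_zv\qquad(v\in Z).$$
Its bracket extends the commutator of linear maps, so that $[A,Y_v]=-Y_{A^*v}$ for $A\in\kk^\C$. The fields vanishing at $0$ form the parabolic algebra $\q=\kk^\C\oplus\{Y_v\}$.

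\begin{definition}
A {\bf fibre} is a finite-dimensional $\q$-module $V$ which admits a $\kk$-invariant inner product. Its irreducible $\kk$-submodules are its {\bf $K$-types}.
\end{definition}

The cocycle of \cite{MU} is $[g]_z(\zeta):=g(z+\zeta)-g(z)$. It acts on every fibre and is holomorphic for $z$ near $\overline D$. For the transvection $g_x$ with $g_x(0)=x$ we have \cite[Section 2]{MU}
\begin{equation}\label{tr}
[g_x]_z=B_{x,x}^{1/2}B_{z,-x}^{-1}\exp(-Y_{x^{-z}}),\qquad [g_x]_0^{-1}=e^{Y_x}B_{x,x}^{-1/2},
\end{equation}
where $x^{-z}$ is the quasi-inverse. The group acts on $V$-valued maps by
\begin{equation}\label{act}
(g^{-1}\Phi)(z)=[g]_z^{-1}\Phi(gz).
\end{equation}
The derived action $\pi$ preserves the space $\PP(V)$ of polynomial maps. It satisfies $\pi(X_v)=-\partial_v-\pi(Y_v)$, and $(\pi(X)\Phi)(0)=X\Phi(0)$ for $X\in\q$. Separating the parts linear and conjugate-linear in $v$, we see that every invariant hermitian form obeys
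\begin{equation}\label{adj}
\langle\pi(Y_v)\Phi,\Psi\rangle=-\langle\Phi,\partial_v\Psi\rangle.
\end{equation}
The centre of $K$ grades $\PP(V)$ by finite-dimensional eigenspaces, which are orthogonal for every invariant form.

\begin{definition}
A {\bf homogeneous module} is a reproducing kernel Hilbert space $\HH\subset\OO(D,V)$ which contains $\PP(V)$ and on which \eqref{act} is unitary. Its {\bf Gram form} $\Gamma$ is the restriction of the inner product to the constant maps $V$. We call $\HH$ {\bf subnormal} if the multiplications by the coordinate functions are bounded and extend to commuting normal operators on a larger Hilbert space.
\end{definition}

Expansion with respect to the centre of $K$ shows that $\PP(V)$ is dense in $\HH$. These modules cover the whole class of interest. By \cite[Section 1 and Theorem 4.1]{KM2}, the eigenbundle of a homogeneous Cowen--Douglas tuple is $G$-homogeneous and is induced from a fibre $V$. So the tuple, up to taking adjoints, is the multiplication tuple on a space $\HH\subset\OO(D,V)$ on which \eqref{act} is unitary and evaluation at $0$ is onto. The polynomials in $\HH$ are dense, and are stable under multiplication and differentiation. A subspace of $\PP(V)$ with these two stability properties has the form $\PP(V')$, and surjectivity of evaluation gives $V'=V$.

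\begin{lemma}\label{gram}
If $V$ carries a homogeneous module, then an invariant hermitian form on $\PP(V)$ is determined by its restriction to $V$.
\end{lemma}

\begin{proof}
The polynomials $\pi(Y_{v_1})\cdots\pi(Y_{v_k})w$, with $w\in V$ and $k\ge0$, span a $\g$-submodule. Its orthogonal complement in $\PP(V)\subset\HH$ is stable under differentiation and contains no non-zero constant, so it vanishes. Since the grading is finite-dimensional, the submodule is all of $\PP(V)$. Now apply \eqref{adj} repeatedly.
\end{proof}

In the language of \cite{MU}, each $K$-type generates a little Hilbert space inside the big space $\HH$, and $\Gamma$ records the weights of these summands.

Let $\mu$ be a measure on $\overline D$, or on a $G$-orbit, with values in the positive semi-definite forms on $V$. We call $\mu$ {\bf covariant} if \eqref{act} preserves $\int d\mu(\Phi,\Psi)$ for continuous compactly supported $\Phi,\Psi$. The link between such measures and subnormality goes back to \cite{BM0,BM}.

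\begin{lemma}\label{meas}
A homogeneous module is subnormal if and only if its inner product on $\PP(V)$ is given by a finite measure $\mu$ on $\overline D$. This measure is unique and covariant.
\end{lemma}

\begin{proof}
Given $\mu$, multiplication on $L^2(\mu)$ is a normal extension. Conversely, let $E$ be the spectral measure of a normal extension. Then $\mu(\cdot)(v,w):=\langle v,E(\cdot)w\rangle$ has compact support and represents the inner product.

To locate the support, let $\ell(z)=(z|e)$ for a minimal tripotent $e$. Since $(X_e(z)|e)=1-\ell(z)^2$, the function $\ell\circ\exp(tX_e)$ equals $(\ell+s)/(1+s\ell)$, where $s=\tanh t$. It is a multiplier because $G$ acts unitarily. Hence $1+s\ell$ is an invertible multiplier. Rotating $e$, we find that $\ell$ has spectral radius at most $1$. Since $\int|\ell|^{2n}d\mu(v)=\|\ell^nv\|^2$, we get $|\ell|\le1$ on the support. These inequalities describe $\overline D$.

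Uniqueness follows from the Stone--Weierstrass theorem. By uniform approximation, $\mu$ also represents the inner product on maps holomorphic near $\overline D$. That space is $G$-invariant, so uniqueness implies covariance.
\end{proof}

For a finite covariant measure, the polynomials of norm zero are stable under $\g$ and under multiplication. They therefore form a space $\PP(N)$, where $N\subset V$ is a $\q$-submodule. We call $N$ the {\bf null fibre}. The measure descends to $V/N$.

\section{Covariant measures on boundary orbits}

For a tripotent $e$ put $H_e:=-2\,e\Box e^*\in i\kk$. On the fibre belonging to the kernel $\Delta^{-\nu}$, and for minimal $e$, it acts as the scalar $\nu$. Fix a frame $e_1,\dots,e_r$ and write $H_l=H_{e_l}$. For $x=\sum s_le_l\in D$ we have
\begin{equation}\label{B}
B_{x,x}^{-1/2}=\prod_l(1-s_l^2)^{H_l/2},\qquad\Delta_{x,x}=\prod_l(1-s_l^2).
\end{equation}

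Let $c=e_1+\dots+e_j$, where $0\le j\le r$, with Peirce decomposition $Z=Z_2\oplus Z_1\oplus Z_0$. Let $J=\{u\in Z_2:Q_cu=u\}$ and $D_c=D\cap Z_0$. Denote the stabilizers of $c$ by $G_c$ and $K_c$. We need the following facts \cite{L,WK}. The closure $\overline D$ is the disjoint union of the $r+1$ orbits $Gc$. The map $(k,x)\mapsto k(c+x)$ is a diffeomorphism $K\times_{K_c}D_c\to Gc$, and the tangent space at $c+x$ is $T=iJ\oplus Z_1\oplus Z_0$. For $j<r$ the domain $D_c$ is irreducible of genus $p-aj$, with invariant measure
$$dm(x)=\Delta_{x,x}^{aj-p}\,dx.$$
For $j=r$ it is a point, of mass one. Put $L_u:=-2\,u\Box c^*$ for $u\in Z_2$. The negative, zero and positive eigenspaces of $\operatorname{ad}H_c$ in $\q$ are
\begin{align*}
\q^-&=c\Box Z_1^*,\\
\q^0&=\kk_c^\C\oplus\{L_u:u\in Z_2\}\oplus\{Y_v:v\in Z_0\},\\
\q^+&=Z_1\Box c^*\oplus\{Y_v:v\in Z_1\oplus Z_2\}.
\end{align*}

\begin{definition}
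A positive semi-definite form $\beta$ on $V$ is {\bf admissible} if it is $K_c$-invariant and its radical contains $\q^+V$ and $(L_u-\nu_j(u|c))V$ for all $u\in J$. For $j=0$ this just means that $\beta$ is $K$-invariant.
\end{definition}

\begin{proposition}\label{orbit}
The covariant Radon measures on $Gc$ correspond bijectively to the admissible forms $\beta$, through
\begin{equation}\label{int}
\int d\mu(\Phi)=\int_Kdk\int_{D_c}dm(x)\;\beta\Big([g_x]_0^{-1}(k^{-1}\Phi)(c+x)\Big).
\end{equation}
\end{proposition}

\begin{proof}
An invariant distribution section of an equivariant bundle over a homogeneous space is smooth. Hence $\mu$ has a smooth density with respect to Euclidean volume on $Gc$. This density is determined by its value $\beta$ at $c$, which is subject only to the condition
\begin{equation}\label{semi}
\beta([s]_cv)\,\big|\det(s'(c)|_T)\big|=\beta(v)\qquad\forall\,s\in G_c.
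\end{equation}

We first derive \eqref{int}. Let $x=\sum_{l>j}s_le_l$. Since $x$ is orthogonal to $c$, formula \eqref{tr} gives $g_x(c)=c+x$, $[g_x]_c=[g_x]_0$ and $g_x'(c)=B_{x,x}^{1/2}$. The real determinant of $B_{x,x}^{1/2}$ is $1$ on $iJ$, $\Delta_{x,x}^{aj}$ on $Z_1$ and $\Delta_{x,x}^{p-aj}$ on $Z_0$. So the density at $c+x$ is $\Delta_{x,x}^{-p}\,\beta([g_x]_0^{-1}\,\cdot\,)$. The Jacobian of $(k,x)\mapsto k(c+x)$ is a constant times the real determinant of $v\mapsto v-2\{cv^*x\}$ on $Z_1$, which is $\Delta_{x,x}^{aj}$. This proves \eqref{int}, after rescaling $\beta$.

It remains to show that \eqref{semi} is equivalent to admissibility. We may assume $j\ge1$. The inclusion $Kc\subset Gc$ is a homotopy equivalence, and $K$ and $G$ are simply connected. Therefore $K_c$ meets every component of $G_c$. So \eqref{semi} amounts to $K_c$-invariance together with the infinitesimal form of \eqref{semi}.

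Let $\kappa$ be the automorphism of $\g^\C$ which first replaces $X(z)$ by $X(c+z)$ and then applies $\operatorname{Ad}e^{-Y_c/2}$. A field $X$ vanishes at $c$ if and only if $\kappa X\in\q$. We have $X_c(c+z)=H_cz-Y_c(z)$ and $[H_c,Y_c]=2Y_c$, so $\kappa X_c=H_c$. Consequently the sum $\mathfrak n\subset\g$ of the positive eigenspaces of $\operatorname{ad}X_c$ lies in $\g_c$, and $\kappa\,\mathfrak n^\C=\q^+$. The centralizer of $X_c$ is $\kk_c\oplus\{X_v:v\in J\oplus Z_0\}$, and $X_u(c)=0$ for $u\in J$. Comparing dimensions with $T$, we obtain
$$\g_c=\kk_c\oplus\{X_u:u\in J\}\oplus\mathfrak n.$$
The map $\kappa$ fixes $\kk_c$. For $u\in J$ we have $\kappa X_u=L_u$: the linear part of $\kappa X_u$ is $L_u$, and its quadratic part lies in $\q^+$ and commutes with $H_c$.

The character $X\mapsto-\operatorname{tr}(X'(c)|_T)$ of $\g_c$ vanishes on $\kk_c$ and on $\mathfrak n=[X_c,\mathfrak n]$. For $l\le j$ its value on $X_{e_l}$ is
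$$2+a(j-1)+2\big(a(r-j)+b\big)=2\nu_j.$$
By the spectral theorem in $J$, its value on $X_u$ is $2\nu_j(u|c)$. Put $\tilde\beta:=\beta(e^{Y_c/2}\,\cdot\,)$. The infinitesimal condition now says that $\kk_c$, $\kappa\mathfrak n$ and the operators $L_u-\nu_j(u|c)$ are skew with respect to $\tilde\beta$.

Suppose this holds, and let $R$ be the radical of $\tilde\beta$. On $V/R$ the operator $L_u-\nu_j(u|c)$ is skew-hermitian. It also has real eigenvalues, because $L_u\in i\kk$. Hence it is zero on $V/R$. In particular $H_c=L_c$ is a scalar on $V/R$, which forces $\q^+$ to act there as zero. Since $Y_c\in\q^+$, we get $\beta=\tilde\beta$, and $\beta$ is admissible. Conversely, an admissible $\beta$ equals $\tilde\beta$ and visibly satisfies the condition.
\end{proof}

\section{Fibres of pure type}

For a $K$-type $W$, let $m_i(W)$ be the least eigenvalue of $H_1+\dots+H_i$ on $W$. Clearly $m_i(W)\ge i\,m_1(W)$. The non-zero roots of $\kk^\C$ restrict on the span of the $H_l$ to $\varepsilon_k-\varepsilon_l$, $\pm\varepsilon_l$ or $0$, where $\varepsilon_k(H_l)=\delta_{kl}$. So all the sums $H_1+\dots+H_i$ are dominant for one ordering of the roots. A lowest weight vector for this ordering realizes all the numbers $m_i(W)$ at once.

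\begin{definition}
A $K$-type $W$ has {\bf type $0$} if $m_1(W)>p-1$. It has {\bf type $j$}, where $1\le j\le r$, if
$$m_1(W)=\nu_j\qquad\text{and}\qquad m_j(W)=j\,\nu_j.$$
A fibre is {\bf pure of type $j$} if all its $K$-types have type $j$.
\end{definition}

By \eqref{nu}, a $K$-type has at most one type.

\begin{proposition}\label{nec}
If $V$ carries a finite covariant measure on $Gc$ with null fibre $0$, then $V$ is pure of type $j$.
\end{proposition}

\begin{proof}
Let $\beta$ be the admissible form and $R$ its radical. By \eqref{int}, any $\q$-submodule of $R$ lies in the null fibre and is therefore zero. Fix a $K$-type $W$.

Suppose first that $j\ge1$. Put
$$R_0:=\sum_{u\in J}(L_u-\nu_j(u|c))V\subset R.$$
This space is stable under the $L_u$. It is stable under $\kk_c$, because $[A,L_u]=L_{Au}$ and $(Au|c)=0$ for $A\in\kk_c$. It is stable under the $Y_v$ with $v\in Z_0$, which commute with the $L_u$. Thus $\q^0R_0\subset R_0$.

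Let $w\in W$ be a lowest weight vector. If $H_lw\ne\nu_jw$ for some $l\le j$, then $w\in R_0$, since $H_l=L_{e_l}$. As $\q^-w=0$, the Poincar\'e--Birkhoff--Witt theorem gives
$$\mathcal U(\q)w=\mathcal U(\q^+)\,\mathcal U(\q^0)w\subset R_0+\q^+V\subset R.$$
This is impossible. So $H_lw=\nu_jw$ for all $l\le j$, and $W$ has type $j$.

Now let $j=0$. Then $R$ is $K$-invariant, and the measure has density
\begin{equation}\label{dens}
v\mapsto\Delta_{z,z}^{-p}\,\beta\big(e^{Y_z}B_{z,z}^{-1/2}v\big).
\end{equation}
For the rest of this proof, take Peirce spaces relative to $e=e_1$. Let $W'\subset W$ be the lowest eigenspace of $H_1$. We claim that $\beta(e^{Y_{e+x}}w)>0$ for some $x\in D_e$ and $w\in W'$.

Suppose not. The vectors $Y_z^kw$, $k\ge0$, belong to different characters of the centre of $K$, so they are $\beta$-orthogonal. Hence $Y_z^kW'\subset R$ for all $k$ and all $z\in e+D_e$. By homogeneity and polynomial continuation, the same holds for all $z\in\C e\oplus Z_0$. The group $\exp(e\Box Z_1^*)$ fixes $W'$ pointwise and preserves $R$. Since $[e\Box Z_1^*,Y_e]=\{Y_v:v\in Z_1\}$, it moves the fields $Y_z$, $z\in\C e\oplus Z_0$, over a set with interior in $\{Y_v:v\in Z\}$. Therefore $Y_z^kW'\subset R$ for all $z\in Z$. By $K$-invariance and polarization, $\mathcal U(\q)W\subset R$. This contradiction proves the claim.

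Summing \eqref{dens} over an orthonormal basis of $W$ gives an integrable $K$-invariant function $f$ on $D$. Let $y\in D_e$ be near $x$, and let $s<1$ be near $1$. The claim and \eqref{B} give
$$f(se+y)\ge C\,(1-s)^{m_1(W)-p},\qquad C>0.$$
The $K$-orbits of these points cover a one-sided neighbourhood of the smooth boundary point $e+x$, and $1-s$ is comparable to the distance from the boundary. Thus $m_1(W)>p-1$.
\end{proof}

From now on $c=e_1+\dots+e_j$ again, and $V$ is pure of type $j$. Let $U$ be the lowest eigenspace of $H_c$, with spectral projection $P:V\to U$. For $j=0$ we have $U=V$. For $j\ge1$ the eigenvalue is $j\nu_j$, and $H_e\ge\nu_j$ for every minimal tripotent $e$. Any frame of $J$ writes $H_c$ as a sum of $j$ such commuting operators, so each of them equals $\nu_j$ on $U$. Hence
\begin{equation}\label{scal}
L_u=\nu_j(u|c)\quad\text{on }U\qquad\forall\,u\in J.
\end{equation}

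For each $K$-type $W$ put $W^c:=W\cap U\ne0$. By highest weight theory, $W^c$ is irreducible under the centralizer of $H_c$ in $\kk^\C$, and it determines $W$ up to equivalence. By \eqref{scal}, both statements remain true under $\kk_c$. Therefore restriction to $U$ identifies the $K$-invariant hermitian forms on $V$ with the $K_c$-invariant ones on $U$. We write $U=\bigopl_W U_W$ for the isotypic decomposition.

\begin{proposition}\label{pure}
Let $V$ be pure of type $j$. The covariant measures on $Gc$ are the measures $\mu_h$ obtained from \eqref{int} with $\beta=h(P\,\cdot\,)$, where $h\ge0$ is a $K_c$-invariant form on $U$. All of them are finite. If $\mu_h(Gc)$ is positive definite, in particular if $h>0$, then the closure of $\PP(V)$ in $L^2(\mu_h)$ is a subnormal homogeneous module.
\end{proposition}

\begin{proof}
The radical of an admissible form contains $\ker P=(H_c-j\nu_j)V$. Conversely, $h(P\,\cdot\,)$ is admissible, by \eqref{scal} and because $P\q^+=0$.

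Let $m_*$ be the least of the numbers $m_1(W)$. By \eqref{tr} and \eqref{B},
$$\|[g_x]_0^{-1}\|^2\le C\Delta_{x,x}^{m_*}.$$
The right side is $dm$-integrable once $m_*>p-aj-1$. This holds by definition for $j=0$, and by \eqref{nu} for $0<j<r$. For $j=r$ there is nothing to integrate. So $\mu_h$ is finite.

If $\mu_h(Gc)>0$, the null fibre vanishes and the form is positive definite on $\PP(V)$. The closure $\HH$ contains the maps holomorphic near $\overline D$, so $G$ acts unitarily on it. It also follows that $\mu_h(Gc)>0$ whenever $h>0$, since the $K$-translates of $\ker P$ intersect in $0$.

Only finitely many eigenspaces of the centre of $K$ contribute to $\Phi(0)$, so evaluation at $0$ is bounded. By \eqref{act}, the evaluations at all points of $D$ are bounded locally uniformly. The resulting map $\HH\to\OO(D,V)$ is injective, because it sends the orthogonal eigenspace expansion of $\Phi$ to a regrouping of the Taylor series. Subnormality follows from Lemma \ref{meas}.
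\end{proof}

\section{The triangular system}

Let $V$ still be pure of type $j$. The total mass $\TT h:=\mu_h(Gc)$ extends linearly to all $K_c$-invariant hermitian forms $h$ on $U$. It is the Gram form of the invariant form defined by $\mu_h$. We now invert $\TT$. The Casimir operator will separate the little Hilbert spaces, a device also used to split homogeneous bundles in \cite{CS}.

Let $G_0$ be the simply connected group belonging to $D_c$. The space $U$ is a fibre for $G_0$, and $P$ commutes with $[g_x]_0$ for $x\in D_c$. Put
$$(\TT_0h)(v):=\int_{D_c}dm(x)\,h([g_x]_0^{-1}v)=\int_{G_0}dg\;h\big((g^{-1}v)(0)\big)\qquad(v\in U).$$
Then $(\TT h)(v)=\int_K(\TT_0h)(Pk^{-1}v)\,dk$, and Schur's Lemma gives
\begin{equation}\label{schur}
\TT h=\frac{\dim W^c}{\dim W}\,\TT_0h\qquad\text{on }U_W.
\end{equation}

Choose an orthonormal basis $u_i$ of $Z_0$, and write $Y_i=Y_{u_i}$ and $\partial_i=\partial_{u_i}$. Suitably normalized, the {\bf Casimir operator} of $G_0$ is
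\begin{equation}\label{cas}
\Omega=\pi(\omega)+\sum_i\pi(Y_i)\,\partial_i,
\end{equation}
where $\omega$ belongs to the enveloping algebra of $Z_0\Box Z_0^*$ and commutes with $K_c$. So $\omega$ acts on $U_W$ as a real scalar $\omega_W$. Similarly
\begin{equation}\label{deg}
\int_{D_c}dm(x)\,B_{x,x}^{-1}=d_W^{-1}\qquad\text{on }U_W
\end{equation}
for a number $d_W>0$. It can be evaluated by Harish-Chandra's formula for the formal degree \cite{HC}. Finally, put
$$(Sh)(v,w):=\sum_ih(Y_iv,Y_iw),\qquad(h\omega)(v,w):=h(v,\omega w).$$
For $j=r$ we set $\omega=0$, $S=0$ and $d_W=1$.

\begin{lemma}\label{raise}
Each $Y_i$ maps $U_W$ into the sum of the $U_{W'}$ with $\omega_{W'}>\omega_W$.
\end{lemma}

\begin{proof}
Regard $W^c$ as a fibre for $G_0$ on which all the $Y_i$ act as zero. The integral over $D_c$ gives an invariant inner product on the $W^c$-valued polynomials on $Z_0$. For this fibre $(\Omega\Phi)(0)=\omega_W\Phi(0)$. Since $\Omega$ commutes with differentiation, $\Omega=\omega_W$. By \eqref{adj} and \eqref{cas},
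$$\pi(\omega)=\omega_W+\sum_i\partial_i^*\partial_i,$$
which is strictly larger than $\omega_W$ on linear polynomials. The map $(z|v)w\mapsto Y_vw$, from linear polynomials to the original fibre $U$, commutes with $Z_0\Box Z_0^*$. So all eigenvalues of $\omega$ on its range exceed $\omega_W$.
\end{proof}

\begin{lemma}\label{inter}
We have $\TT_0(h\omega-Sh)=(\TT_0h)\,\omega$.
\end{lemma}

\begin{proof}
For $v,w\in U$ and $g\in G_0$ put $\Phi_g=g^{-1}v$ and $\Psi_g=g^{-1}w$. By \eqref{tr} and Cauchy's estimate, their values and first derivatives at $0$ are square-integrable in $g$. Let $\sigma$ be a sesquilinear form on $U$ which is invariant under the centre of $G_0$. The derivative of $\sigma(\Phi_g(0),\Psi_g(0))$ along the left invariant field $X_u$, $u\in Z_0$, has integral zero. Taking the part linear in $u$, we get
$$\int dg\;\sigma\big(\Phi_g(0),\partial_u\Psi_g(0)\big)=-\int dg\;\sigma\big(Y_u\Phi_g(0),\Psi_g(0)\big).$$
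Apply this with $u=u_i$ and $\sigma=h(\,\cdot\,,Y_i\,\cdot\,)$, and sum over $i$:
\begin{equation}\label{parts}
\sum_i\int dg\;h\big(\Phi_g(0),Y_i\partial_i\Psi_g(0)\big)=-(\TT_0Sh)(v,w).
\end{equation}
On constants $\Omega$ acts as $\omega$, so $\Omega\Psi_g=g^{-1}(\omega w)$. Evaluating \eqref{cas} at $0$ yields
$$(g^{-1}(\omega w))(0)=\omega\Psi_g(0)+\sum_iY_i\partial_i\Psi_g(0).$$
Pair this with $\Phi_g(0)$ by means of $h$, integrate, and use \eqref{parts}.
\end{proof}

For a $K$-invariant form $\Gamma$ on $V$, let $\Gamma_W$ be the form on $U$ which agrees with $\Gamma$ on $U_W$ and vanishes on the other isotypic parts. Let $R_W$ be the operation which divides the $U_{W'}$-part of a form by $\omega_{W'}-\omega_W$. By Lemma \ref{raise}, $S$ sends a form supported on $U_W$ to one supported on parts with $\omega_{W'}<\omega_W$. So the following sum is well defined and finite.

\begin{theorem}\label{inv}
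The map $\TT$ is a bijection onto the $K$-invariant hermitian forms on $V$. Its inverse is
\begin{equation}\label{h}
\TT^{-1}\Gamma=\sum_W\frac{d_W\dim W}{\dim W^c}\,\sum_{k\ge0}(R_WS)^k\,\Gamma_W,
\end{equation}
where $W$ runs over the equivalence classes of $K$-types.
\end{theorem}

\begin{proof}
Put $h_W=\sum_k(R_WS)^k\Gamma_W$. By construction $h_W\omega-Sh_W=\omega_Wh_W$. Lemma \ref{inter} shows that $\TT_0h_W$ is supported on the $\omega_W$-eigenspace of $\omega$.

Let $v$ lie in that eigenspace. By \eqref{tr} and Lemma \ref{raise}, $[g_x]_0^{-1}v$ is $B_{x,x}^{-1/2}v$ plus terms with larger eigenvalue, and $h_W$ vanishes on those terms. Hence \eqref{deg} gives
$$(\TT_0h_W)(v)=\int_{D_c}dm(x)\,\Gamma_W(v,B_{x,x}^{-1}v)=d_W^{-1}\,\Gamma_W(v).$$
Thus $\TT_0h_W=d_W^{-1}\Gamma_W$. By \eqref{schur}, $\TT$ maps the right side of \eqref{h} to $\Gamma$. So $\TT$ is onto, and it is bijective because its domain and range have the same dimension.
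\end{proof}

\section{Subnormality}

For an arbitrary fibre $V$, let $V_j$ denote the sum of its $K$-types of type $j$.

\begin{theorem}\label{main}
A homogeneous module $\HH\subset\OO(D,V)$ with Gram form $\Gamma$ is subnormal if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] $V=V_0\oplus\dots\oplus V_r$, and each $V_j$ is a $\q$-submodule.
\item[(b)] For each $j$, the form $h_j=\TT^{-1}(\Gamma|_{V_j})$ given by \eqref{h} is positive semi-definite.
\end{enumerate}
In that case $\HH$ is an orthogonal sum of modules $\HH_j\subset\OO(D,V_j)$. The minimal normal extension of $\HH_j$ is multiplication on $L^2(\mu_{h_j})$. It lives on the $j$-th orbit and has multiplicity $\operatorname{rank}h_j$. Every fibre satisfying {\rm(a)} carries a subnormal homogeneous module.
\end{theorem}

\begin{proof}
Let $\HH$ be subnormal, with measure $\mu$ as in Lemma \ref{meas}. The restriction $\mu_j$ of $\mu$ to the $j$-th orbit is finite and covariant. Let $N_j$ be its null fibre. Then $\bigcap_jN_j=0$, and $V/N_j$ is pure of type $j$ by Proposition \ref{nec}.

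So $N_j$ contains every $K$-type which does not have type $j$. It follows that every $K$-type has a type, and that $N_j\cap V_j=0$. Therefore $N_j=\bigoplus_{i\ne j}V_i$, and $V_j=\bigcap_{i\ne j}N_i$ is a $\q$-submodule. This is (a). By Proposition \ref{pure}, $\mu_j=\mu_h$ for some $h\ge0$, and $\TT h=\Gamma|_{V_j}$. Theorem \ref{inv} gives $h=h_j$, which is (b).

Conversely, assume (a) and (b). The finite covariant measure $\mu=\sum_j\mu_{h_j}$ defines an invariant form on $\PP(V)$. Its restriction to $V$ is $\Gamma$, since the $V_j$ are $\Gamma$-orthogonal. By Lemma \ref{gram} this form is the inner product of $\HH$. So $\HH$ is subnormal, and it splits as stated.

Polynomials in $z$ and $\bar z$ are dense in $L^2(\mu_{h_j})$, so this normal extension is minimal. Its multiplicity is the rank of the density. The last assertion follows from Proposition \ref{pure}, by choosing each $h_j>0$.
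\end{proof}

For $\nu\in\mathbf R$, let $W(\nu)$ be the twist of a $K$-type $W$ by the character $\det^{-\nu/p}$. Regard it as a fibre on which all the $Y_v$ act as zero.

\begin{corollary}\label{basic}
Let $\ell$ be the largest index with $m_\ell(W)=\ell\,m_1(W)$. Then $W(\nu)$ carries a subnormal homogeneous module if and only if
$$\nu+m_1(W)\in\{\nu_1,\dots,\nu_\ell\}\cup(p-1,\infty).$$
\end{corollary}

\begin{proof}
The twist adds $i\nu$ to $m_i(W)$. The equality $m_\ell=\ell m_1$ implies $m_i=im_1$ for all $i\le\ell$. So the condition says that $W(\nu)$ has a type, which is (a).
\end{proof}

For $W=\C$ we have $\ell=r$, and this is the theorem of \cite{BM,AZ}.

\begin{corollary}
If a subnormal homogeneous tuple is irreducible, its minimal normal extension lives on a single orbit. If the normal extension of a subnormal homogeneous tuple lives on the Shilov boundary, the bundle is a direct sum of irreducible homogeneous bundles.
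\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{main}. For $j=r$ every $Y_v$ lies in $\q^+$. So $\sum_vY_vV$ is a $K$-submodule of $\ker P$. Since every $K$-type meets $U$, this submodule is zero.
\end{proof}

\begin{example}
Let $D$ be the ball of $r\times s$ matrices, where $r\le s$, so that $\nu_j=r+s-j$. The irreducible fibres are labelled by a real number $\nu$ and two partitions $\alpha$ and $\beta$, with fewer than $r$ and $s$ parts respectively. We choose the labels so that
$$m_j=j\nu+\sum_{i>r-j}\alpha_i+\sum_{i>s-j}\beta_i.$$
By Corollary \ref{basic}, subnormality occurs in exactly two situations. Either $\nu>r+s-1$, or $\nu=r+s-j$ for some $1\le j\le r$ such that $\alpha$ has at most $r-j$ parts and $\beta$ has at most $s-j$ parts.
\end{example}

\begin{example}
The big Hilbert spaces of \cite{MU} have the fibre $\PP^nZ=\sum_{\lambda\le n}\PP_\lambda Z$, twisted by $\det^{-\nu/p}$. Let $n\ge1$. Here $H_c\ge j\nu$, with equality precisely on the polynomials which depend only on $Z_0$. The space $\PP_\lambda Z$ contains such a polynomial if and only if $\lambda$ has at most $r-j$ parts.

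The constants generate this fibre, so (a) forces it to be pure. The partition $(1,\dots,1)$ excludes every type $j\ge1$. Thus a big Hilbert space is subnormal if and only if $\nu>p-1$ and \eqref{h} is positive semi-definite.

On the other hand, the $Y_v$ act by shifts which enlarge partitions \cite[Section 2]{MU}. So we may divide out all $\PP_\lambda Z$ for which $\lambda$ has more than $r-j$ parts. At $\nu=\nu_j$ the quotient is pure of type $j$, and for $j<r$ it does not split. Hence every orbit other than the Shilov boundary supports subnormal tuples on non-split bundles.
\end{example}

\begin{example}
For the unit disk the fibre $\PP^n\C$ has basis $\zeta^\lambda$, $0\le\lambda\le n$, and $Y_1\zeta^\lambda=\pm(n-\lambda)\zeta^{\lambda+1}$. Let $\nu>1$. Up to a common factor, $d_\lambda=\nu+2\lambda-1$. Moreover
$$\omega_\mu-\omega_\lambda=(\mu-\lambda)(\nu+\lambda+\mu-1).$$
Put $\Gamma_\mu=\Gamma(\zeta^\mu)$. Then condition (b) becomes
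$$\sum_{\mu=\lambda}^n\frac{(-1)^{\mu-\lambda}\,(\nu+2\mu-1)\,\Gamma_\mu}{(n-\mu)!^2\,(\mu-\lambda)!\,(\nu+\lambda+\mu-1)_{\mu-\lambda}}\ge0\qquad\forall\,0\le\lambda\le n.$$
For $n=1$ this reads $(\nu+1)\Gamma_1\le\nu(\nu-1)\Gamma_0$. So subnormality depends on the weights of the little Hilbert spaces, and not only on the bundle.
\end{example}

Note that finiteness of the measure was needed only to identify the fibres of type $0$. On the boundary orbits, covariance alone forces the equalities which define the type, and finiteness then follows.

\end{document}
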